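\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Almost-K\"ahler quantization]{A short proof of the almost-K\"ahler
quantization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov and Schlichenmaier constructed a Fedosov star-product on every
almost-K\"ahler manifold from a connection with torsion, and expressed the
degree zero term of its characteristic class through the canonical class. We
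give a short self-contained proof of their theorem. The class is read off from
the flatness equations by completing a square, without solving Fedosov's
recursion.
\end{abstract}
\subjclass[2020]{Primary: 53D55; Secondary: 53C15}
\keywords{deformation quantization, star product, almost-K\"ahler manifold,
characteristic class}
\maketitle

\section{Introduction}\label{S:intro}

Let $(M,\omega)$ be a symplectic manifold. A (differential) star-product on $M$
\cite{BFFLS} is an associative $\C[[\nu]]$-bilinear product on
$C^\infty(M)[[\nu]]$ of the form
\[
 f\ast h=fh+\sum_{n\geq1}\nu^nC_n(f,h),
\]
with bidifferential operators $C_n$ such that $C_1(f,h)-C_1(h,f)=i\{f,h\}$.
An equivalence of star-products is an algebra isomorphism
$1+\nu B_1+\nu^2B_2+\dots$ in which the $B_n$ are differential operators. Up to
equivalence, a star-product is determined by its characteristic class, a formal
Laurent series in $\nu$ with coefficients in $H^2(M,\C)$ (see \cite{Del},
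\cite{GR}). The coefficient $c_0(\ast)$ of $\nu^0$ has a separate definition in
terms of $C_2$, which is recalled in Section~\ref{S:class}.

Fedosov \cite{Fed} obtained star-products from flat connections on a bundle of
Weyl algebras. Bordemann and Waldmann \cite{BW} carried his method over to the
bundle of Wick algebras of a K\"ahler manifold, and Dolgushev, Lyakhovich and
Sharapov \cite{DLS} put it in a form that needs no holomorphic coordinates.
Karabegov and Schlichenmaier \cite{KS} then removed the integrability
assumption. Their theorem says that on any almost-K\"ahler manifold, with a
metric of any signature, every connection respecting the structure yields a
star-product $\ast$, and that
\begin{equation}\label{E:main}
 c_0(\ast)=-\frac{1}{2i}\,\varepsilon ,
\end{equation}
where $\varepsilon$ is the canonical class. Yano's connection \cite{Y} is a
natural choice, and on a K\"ahler manifold it gives back the product of
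\cite{BW}.

The hard part is \eqref{E:main}. In \cite{KS} the Fedosov connection is moved to
the Weyl bundle, the recursions for the connection and for its flat sections are
followed to the third degree, and the terms quadratic in the torsion are shown
to cancel. For K\"ahler manifolds Neumaier \cite{N2} finds the whole
characteristic class by moving to the Weyl bundle and applying
\cite[Theorem 4.4]{N1}. For $c_0$ this only relocates the work: that theorem,
which is stated for torsion-free connections, takes its degree zero term from a
separate calculation of the antisymmetric part of $C_2$.

The purpose of this note is to prove the theorem of \cite{KS} without such a
calculation. Write the Fedosov connection as $\nabla+\frac1{i\nu}[A,\cdot\,]$,
and let $a,b$ be the flat sections corresponding to functions $f,h$ with
Hamiltonian vector fields $\xi_f,\xi_h$. The sections $a-A(\xi_f)$ and
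$b-A(\xi_h)$ have no terms of degree one, so their commutator does not
contribute at the order that defines $c_0$. Expanding it, we get the commutator
of $a$ and $b$ and three other terms, all of which are given by the flatness
equations. Neither the torsion nor any higher term of $A$ has to be known, and
no second Fedosov connection is needed.

This argument occupies Section~\ref{S:class} and is the contribution of the
note. Its ingredients have precedents. The operator $e^{-\nu\Delta}$ relating
the Wick and Weyl products is used in \cite{BW} and \cite{KS}. The contraction
of $A$ with a Hamiltonian field occurs in the Cartan formula of \cite{N1} and
\cite{GR2}. Bonneau \cite{Bon} found, by means of the recursion, that a Fedosov
product contains the Poisson bracket inverse to its Weyl curvature; formula
\eqref{E:comm} below is a first order statement of this kind.
Sections~\ref{S:con} and~\ref{S:fed} prove the rest of the theorem by standard
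methods. There a decomposition into types (as in \cite{Gau}) replaces the tensor
calculation of \cite{KS} for Yano's connection, and the Bianchi identity of
Fedosov's argument replaces their identities for the torsion.

\section{Yano's connection}\label{S:con}

Throughout, $(M,J,\omega)$ is an almost-K\"ahler manifold. Thus $\omega$ is
symplectic, $J^2=-1$, $\omega(JX,JY)=\omega(X,Y)$, and $g(X,Y)=\omega(JX,Y)$ is
a metric, possibly indefinite. The Nijenhuis tensor is
\[
 N(X,Y)=[X,Y]+J[JX,Y]+J[X,JY]-[JX,JY].
\]
A metric connection with prescribed torsion $\Tor$ exists and is unique.

\begin{proposition}[Yano]\label{P:yano}
The metric connection with $\Tor=-N/4$ respects $J$ and $\omega$.
\end{proposition}

\begin{proof}
Let $\nabla^g$ be the Levi-Civita connection, and put
\[
 \nabla_XY=\tfrac12\bigl(\nabla^g_XY+J^{-1}\nabla^g_X(JY)\bigr)
 =\nabla^g_XY-\tfrac12J(\nabla^g_XJ)Y .
\]
This average of two metric connections is metric and commutes with $J$, so it
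respects $\omega$. We have to find its torsion.

If $X,Y$ are of type $(1,0)$, then $\nabla_XY=\frac12(1-iJ)\nabla^g_XY$, whence
\[
 \Tor(X,Y)=-\tfrac12(1+iJ)[X,Y]=-\tfrac14N(X,Y).
\]
Conjugation gives the case of two fields of type $(0,1)$.

Now let $X,Y$ be of opposite types, so that $N(X,Y)=0$. Any covariant derivative
of $J$ anticommutes with $J$ and thus interchanges the types, while $g$ vanishes
on two vectors of the same type. Therefore any covariant derivative
$\nabla^g_U\omega=-g((\nabla^g_UJ)\,\cdot,\cdot)$ vanishes on two vectors of
opposite types. In particular $(\nabla^g_X\omega)(Y,Z)=0$ if $Z$ has the type of
$X$. If $Z$ has the type of $Y$, the same follows from
\[
 0=d\omega(X,Y,Z)=(\nabla^g_X\omega)(Y,Z)+(\nabla^g_Y\omega)(Z,X)
 +(\nabla^g_Z\omega)(X,Y),
\]
where the last two terms are zero. So $(\nabla^g_XJ)Y=0$, that is,
$\nabla_XY=\nabla^g_XY$. Likewise $\nabla_YX=\nabla^g_YX$, and $\Tor(X,Y)=0$.
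\end{proof}

\section{Fedosov's construction with torsion}\label{S:fed}

From now on $\nabla$ is any affine connection that respects $g$ and $J$, and
$\hat R=(\hat R^s_t)$ is its curvature, a matrix of two-forms. Our conventions
are those of \cite{KS}. In local coordinates $x^j$ we have
$\omega=\frac12\omega_{jk}dx^j\wedge dx^k$, the inverses of $(\omega_{jk})$ and
$(g_{jk})$ are $(\omega^{jk})$ and $(g^{jk})$, and
$\{f,h\}=\omega^{jk}\p_jf\,\p_kh$.

Let $y^j$ be the fibre coordinates on $TM$. Denote by $\W$ the space of formal
power series in $\nu$ and $y$ with smooth tensor coefficients, and by
$\W\otimes\Omega$ the space of differential forms with values in such series.
It is an associative algebra under the fibrewise Wick product
\begin{equation}\label{E:wick}
 a\circ b=\exp\Bigl(\frac{i\nu}2\,(\omega^{jk}-ig^{jk})
 \frac{\p^2}{\p y^j\p z^k}\Bigr)\,a(y)\wedge b(z)\Big|_{z=y}.
\end{equation}
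The product respects the grading given by $\Deg y^j=1$, $\Deg\nu=2$, and we
write $a^{(n)}$ for the component of $a$ with $\Deg=n$. Commutators are graded
by the degree of forms. They are divisible by $\nu$, so
\[
 \br ab:=\frac1{i\nu}[a,b]
\]
is a graded Lie bracket, which lowers $\Deg$ by two. Put $a_j=\p a/\p y^j$. By
\eqref{E:wick},
\begin{equation}\label{E:lin}
 \br ab=\omega^{jk}a_j\wedge b_k\quad\text{if $a$ or $b$ is linear in $y$.}
\end{equation}

The connection acts on $\W\otimes\Omega$ by the exterior covariant derivative
$\nabla$, which equals $d$ on scalar forms and satisfies
$\nabla y^l=-\Gamma^l_{jk}y^kdx^j$. It is a graded derivation of $\circ$,
because $\omega$ and $g$ are parallel. Since $\omega$ is parallel, the matrix
$\omega_{sl}\hat R^l_t$ is symmetric in $s,t$. The element
$R=\frac12\omega_{sl}\hat R^l_t\,y^sy^t$ satisfies
\begin{equation}\label{E:R}
 \nabla^2=\br R{\cdot\,},\qquad\nabla R=0 .
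\end{equation}
Indeed, $\nabla^2$ and $\br R{\cdot\,}$ are $\nu$-linear derivations that
preserve $\Deg$, annihilate scalar forms, and send the generator $y^l$ to
$-\hat R^l_ty^t$. The second formula is the Bianchi identity
$d^\nabla\hat R=0$, valid for every connection on a vector bundle.

Let $\delta a=dx^j\wedge a_j$, and let $\sigma(a)$ be the part of $a$ that
contains neither $y$ nor $dx$. On $q$-forms of degree $p$ in $y$ put
$\delta^{-1}=(p+q)^{-1}y^j\iota_{\p_j}$, with $\delta^{-1}=0$ if $p=q=0$. The
operator $\delta^{-1}$ raises $\Deg$ by one and has square zero, and Euler's
identity gives
\begin{equation}\label{E:hodge}
 a=\sigma(a)+\delta\delta^{-1}a+\delta^{-1}\delta a .
\end{equation}
For the one-form $\theta=\omega_{jk}y^jdx^k$, formula \eqref{E:lin} gives
$\br\theta{\cdot\,}=-\delta$ and $\br\theta\theta=-2\omega$. The torsion enters
only through the element
\[
 T:=\nabla\theta=\tfrac12\,\omega_{js}\Tor^s_{kl}\,y^jdx^k\wedge dx^l .
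\]

Given a one-form $r\in\W\otimes\Omega$ with $r^{(0)}=r^{(1)}=0$, set
\[
 A=\theta+r,\qquad D=\nabla+\br A{\cdot\,},\qquad
 F=R+\nabla A+\tfrac12\br AA .
\]
Then $D$ is a graded derivation of $\circ$. From \eqref{E:R} and the Jacobi
identity we get $D^2=\br F{\cdot\,}$ and the Bianchi identity $DF=0$.
Substituting $A=\theta+r$, we find
\begin{equation}\label{E:F}
 F+\omega=Q(r)-\delta r,\quad\text{where}\quad
 Q(r)=T+R+\nabla r+\tfrac12\br rr ,
\end{equation}
and $D=-\delta+P$, where $P=\nabla+\br r{\cdot\,}$ does not lower $\Deg$.

\begin{lemma}\label{L:zero}
If $a\in\W\otimes\Omega$ is annihilated by $\sigma$, $\delta^{-1}$ and $D$, then
$a=0$.
\end{lemma}

\begin{proof}
By \eqref{E:hodge}, $a=\delta^{-1}\delta a=\delta^{-1}Pa$, and $\delta^{-1}P$
raises $\Deg$.
\end{proof}

\begin{theorem}\label{T:flat}
There is exactly one one-form $r$ with $r^{(0)}=r^{(1)}=0$ such that
$\delta^{-1}r=0$ and $\delta r=Q(r)$. It is given by $r^{(2)}=\delta^{-1}T$ and
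\[
 r^{(n+1)}=\delta^{-1}\Bigl(R^{(n)}+\nabla r^{(n)}
 +\tfrac12\sum_{p+q=n+2}\br{r^{(p)}}{r^{(q)}}\Bigr),\qquad n\geq2 .
\]
For this $r$ one has $F=-\omega$ and $D^2=0$.
\end{theorem}

\begin{proof}
By \eqref{E:hodge} a solution must satisfy $r=\delta^{-1}Q(r)$. This equation is
the stated recursion, so it determines a unique $r$. For that $r$ we have
$\delta^{-1}r=0$, hence $\delta^{-1}\delta r=r=\delta^{-1}Q(r)$. By \eqref{E:F}
the two-form $F+\omega$ is annihilated by $\delta^{-1}$. It is also annihilated
by $\sigma$, and $D(F+\omega)=d\omega=0$. Lemma~\ref{L:zero} gives $F=-\omega$.
Thus $\delta r=Q(r)$, and $D^2=0$ because $\omega$ is central.
\end{proof}

We fix this $r$. The flat sections form a subalgebra $\W_D=\W\cap\ker D$.

\begin{theorem}\label{T:star}
The map $\sigma:\W_D\to C^\infty(M)[[\nu]]$ is bijective. Its inverse $\tau$ is
determined recursively by $\tau(f)=f+\delta^{-1}P\tau(f)$, and
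\[
 f\ast h=\sigma\bigl(\tau(f)\circ\tau(h)\bigr)
\]
is a star-product on $M$.
\end{theorem}

\begin{proof}
Injectivity follows from Lemma~\ref{L:zero}, since $\delta^{-1}$ vanishes on
$\W$. As $\delta^{-1}P$ raises $\Deg$, the equation $a=f+\delta^{-1}Pa$ has a
unique solution $a\in\W$, and $\sigma(a)=f$. By \eqref{E:hodge},
$\delta^{-1}\delta a=a-f=\delta^{-1}Pa$, that is, $\delta^{-1}Da=0$. Since
$D^2=0$, Lemma~\ref{L:zero} applies to the one-form $Da$ and gives $Da=0$.

The product $\ast$ is associative because $\W_D$ is an algebra. The recursion
shows that each coefficient of $\tau(f)$ is a differential operator applied to
$f$, so $\ast$ is differential. For $f\in C^\infty(M)$ it also gives
\begin{equation}\label{E:tau}
 \tau(f)^{(1)}=\delta^{-1}df=y^j\p_jf .
\end{equation}
Hence $f\ast h=fh+\frac{i\nu}2(\omega^{jk}-ig^{jk})\p_jf\,\p_kh+O(\nu^2)$, as
required.
\end{proof}

If $M$ is K\"ahler, Yano's connection is the Levi-Civita connection and $T=0$.
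The fibre product and the two recursions are then those of
\cite[Section 4]{BW}, where $\omega$, $R$ and $r$ carry the opposite sign. So in
this case $\ast$ is the star-product of Bordemann and Waldmann.

\section{The class $c_0$}\label{S:class}

We first recall the two classes in \eqref{E:main}. The Hamiltonian vector field
$\xi_f=\omega^{kj}(\p_jf)\p_k$ of a function $f$ satisfies
\begin{equation}\label{E:ham}
 \theta(\xi_f)=y^j\p_jf,\qquad
 \omega(\xi_f,\xi_h)=\xi_fh=-\xi_hf=-\{f,h\}.
\end{equation}
A star-product $\ast'$ is called normalized if its first operator is
$\frac i2\{\cdot,\cdot\}$. Its commutator then has the form
\begin{equation}\label{E:kappa}
 f\ast'h-h\ast'f=i\nu\{f,h\}+\nu^2\varkappa(\xi_f,\xi_h)+O(\nu^3)
\end{equation}
with a unique closed two-form $\varkappa$. By definition,
$c_0(\ast)=[\varkappa]$ for any normalized $\ast'$ equivalent to $\ast$ (see
\cite{GR}, \cite{KS}).

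The canonical class $\varepsilon$ is the first Chern class of the bundle of
$(1,0)$-vectors, normalized as in \cite{KS}: it is represented by $1/i$ times
the trace of the curvature. Since $\nabla$ is metric, $\Tr\hat R=0$. So
$\varepsilon=[\gamma]$, where
\[
 \gamma=\tfrac1i\Tr\bigl(\tfrac12(1-iJ)\hat R\bigr)=-\tfrac12\Tr(J\hat R).
\]

We shall use a single linear map, which takes $\W\otimes\Omega$ to scalar forms
with coefficients in $C^\infty(M)[[\nu]]$:
\[
 m(a)=\bigl(e^{-\nu\Delta}a\bigr)\big|_{y=0},\qquad
 \Delta=\frac14\,g^{jk}\frac{\p^2}{\p y^j\p y^k}.
\]

\begin{lemma}\label{L:m}
One has $m\nabla=d\,m$ and $m(R)=\frac\nu2\gamma$. For $a,b\in\W$,
\begin{align}
 m(a\circ b)&=m(a)m(b)+\tfrac{i\nu}2\,\omega^{jk}m(a_j)m(b_k)+O(\nu^2),
 \label{E:mprod}\\
 m\br ab&=\omega^{jk}m(a_j)m(b_k)+O(\nu^2).\label{E:mbr}
\end{align}
\end{lemma}

\begin{proof}
The first formula holds because $g$ is parallel. Since
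$g^{ts}\omega_{sl}=J^t_l$, we have
$m(R)=-\nu\Delta R=-\frac\nu4\Tr(J\hat R)=\frac\nu2\gamma$.

Applying $\Delta$ after setting $z=y$ is the same as applying
$\Delta_y+\Delta_z+\frac12g^{jk}\p_{y^j}\p_{z^k}$ before. In $e^{-\nu\Delta}$
the cross term cancels the $g$-term in the exponent of \eqref{E:wick}. Thus
\[
 m(a\circ b)=\sum_{n\geq0}\frac1{n!}\Bigl(\frac{i\nu}2\Bigr)^n
 \omega^{j_1k_1}\cdots\omega^{j_nk_n}\,
 m(a_{j_1\dots j_n})\,m(b_{k_1\dots k_n}).
\]
This gives \eqref{E:mprod}. The terms with even $n$ are symmetric in $a$ and
$b$, which gives \eqref{E:mbr}.
\end{proof}

\begin{theorem}\label{T:class}
The star-product of Theorem~\ref{T:star} has
$c_0(\ast)=-\frac1{2i}\varepsilon$.
\end{theorem}

\begin{proof}
The operator $B=m\tau=1+O(\nu)$ is a series of differential operators, so
$f\ast'h:=B(B^{-1}f\ast B^{-1}h)$ is a star-product equivalent to $\ast$. Fix
$f,h\in C^\infty(M)$ and put $a=\tau(B^{-1}f)$, $b=\tau(B^{-1}h)$, $X=\xi_f$,
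$Y=\xi_h$. Then
\[
 m(a)=f,\qquad m(b)=h,\qquad f\ast'h=m(a\circ b).
\]
By \eqref{E:tau}, $a^{(1)}=y^j\p_jf$ and $b^{(1)}=y^j\p_jh$. Hence
\eqref{E:mprod} shows that $\ast'$ is normalized.

Apply $m$ to the equations $Da=0$, $Db=0$ and $F=-\omega$, and evaluate on $X$
and $Y$. Since $m\nabla=d\,m$, we get
\begin{equation}\label{E:three}
\begin{gathered}
 m\br{a}{A(Y)}=Yf,\qquad m\br{A(X)}{b}=-Xh,\\
 m\br{A(X)}{A(Y)}=-\bigl(\omega+m(R)+d\,m(A)\bigr)(X,Y).
\end{gathered}
\end{equation}

Now $A^{(1)}=\theta$, so by \eqref{E:ham} the sections $u=a-A(X)$ and
$v=b-A(Y)$ have $u^{(1)}=v^{(1)}=0$. Therefore $m(u_j)$ and $m(v_k)$ are
divisible by $\nu$, and \eqref{E:mbr} gives
\[
 m\br{a-A(X)}{\,b-A(Y)}=O(\nu^2).
\]
Expand the bracket and use \eqref{E:three}:
\[
 m\br ab=Yf-Xh+\bigl(\omega+m(R)+d\,m(A)\bigr)(X,Y)+O(\nu^2).
\]
Here $Yf-Xh+\omega(X,Y)=\{f,h\}$ by \eqref{E:ham}, and $m(R)=\frac\nu2\gamma$.
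Since $A^{(0)}=0$, we have $m(A)=\nu\mu+O(\nu^2)$ for some global one-form
$\mu$. Thus
\begin{equation}\label{E:comm}
 \frac{f\ast'h-h\ast'f}{i\nu}=m\br ab
 =\{f,h\}+\nu\bigl(\tfrac12\gamma+d\mu\bigr)(\xi_f,\xi_h)+O(\nu^2).
\end{equation}
Comparison with \eqref{E:kappa} yields $\varkappa=\frac i2\gamma+i\,d\mu$, and
therefore $c_0(\ast)=\frac i2[\gamma]=-\frac1{2i}\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and
D.~Sternheimer, \emph{Deformation theory and quantization I, II}, Ann. Physics
\textbf{111} (1978), 61--110, 111--151.

\bibitem{Bon} P.~Bonneau, \emph{Fedosov star-products and 1-differentiable
deformations}, arXiv:math/9809032.

\bibitem{BW} M.~Bordemann and S.~Waldmann, \emph{A Fedosov star product of Wick
type for K\"ahler manifolds}, Lett. Math. Phys. \textbf{41} (1997), 243--253;
arXiv:q-alg/9605012.

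\bibitem{Del} P.~Deligne, \emph{D\'eformations de l'alg\`ebre des fonctions
d'une vari\'et\'e symplectique: comparaison entre Fedosov et De Wilde, Lecomte},
Selecta Math. (N.S.) \textbf{1} (1995), 667--697.

\bibitem{DLS} V.~A.~Dolgushev, S.~L.~Lyakhovich and A.~A.~Sharapov, \emph{Wick
type deformation quantization of Fedosov manifolds}, arXiv:hep-th/0101032.

\bibitem{Fed} B.~V.~Fedosov, \emph{A simple geometrical construction of
deformation quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

\bibitem{Gau} P.~Gauduchon, \emph{Hermitian connections and Dirac operators},
Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), no.~2, suppl., 257--288.

\bibitem{GR} S.~Gutt and J.~Rawnsley, \emph{Equivalence of star products on a
symplectic manifold: an introduction to Deligne's \v{C}ech cohomology classes},
J. Geom. Phys. \textbf{29} (1999), 347--392.

\bibitem{GR2} S.~Gutt and J.~Rawnsley, \emph{Natural star products on symplectic
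manifolds and quantum moment maps}, arXiv:math/0304498.

\bibitem{KS} A.~V.~Karabegov and M.~Schlichenmaier, \emph{Almost-K\"ahler
deformation quantization}, Lett. Math. Phys. \textbf{57} (2001), 135--148;
arXiv:math/0102169.

\bibitem{N1} N.~Neumaier, \emph{Local $\nu$-Euler derivations and Deligne's
characteristic class of Fedosov star products and star products of special
type}, arXiv:math/9905176.

\bibitem{N2} N.~Neumaier, \emph{Universality of Fedosov's construction for star
products of Wick type on pseudo-K\"ahler manifolds}, arXiv:math/0204031.

\bibitem{Y} K.~Yano, \emph{Differential geometry on complex and almost complex
spaces}, Pergamon Press, 1965.

\end{thebibliography}

\end{document}
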